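\documentclass[preprint,aps,pre,nofootinbib,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Longitudinal and transverse Lyapunov modes in three-dimensional Lennard-Jones fluids: bounds uniform in the system size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the three-dimensional Lennard-Jones fluid have shown signs of longitudinal Lyapunov modes, but left transverse modes undecided and found no dispersion relation. We treat these questions analytically, at every density and without assuming hyperbolicity, ergodicity or molecular chaos. For the isolated fluid we keep the trajectory exact and regularize the tangent dynamics by two perturbations whose size may vanish as the particle number $N$ grows. We prove that the $j$th smallest nonnegative Lyapunov exponent is at most of order $(j/N)^{1/3}\ln N$, with explicit dependence on the regularization. We also prove that at long wavelengths almost all the weight of both the longitudinal and the transverse correlation function lies on Lyapunov vectors with nearly vanishing local exponents. For a weakly thermostatted fluid at most temperatures, this concentration is proved for the exact tangent dynamics, up to times that grow as a power of $N$. The infinite-time problem without regularization remains open.
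\end{abstract}

\keywords{Lyapunov spectrum, Lyapunov modes, Lennard-Jones fluid, spectral averaging}

\maketitle

\section{Introduction}

In hard-core fluids the Lyapunov vectors (LVs) that belong to the smallest Lyapunov exponents (LEs) are plane waves, and these exponents are nearly proportional to the wave number \cite{PH,EFPZ}. Such Lyapunov modes (LMs) are understood as slow modulations of the symmetries of the dynamics. Eckmann and Gat developed this idea for products of independent, uniformly hyperbolic random matrices \cite{EG}. McNamara and Mareschal \cite{MM} and de Wijn and van Beijeren \cite{WB} developed it within the kinetic theory of hard spheres.

For soft potentials even the existence of LMs was at first in doubt \cite{Hoover}. Yang and Radons detected them in the one-dimensional Lennard-Jones (LJ) fluid, as a concentration of low-wave-number Fourier weight on the LVs with small exponents \cite{YR,RY}. Forster and Posch found them for soft disks \cite{FP}. Romero-Bastida and Braun then simulated the three-dimensional LJ fluid, with $108$ particles at one temperature \cite{RB}. They found longitudinal modes, but neither clear transverse modes nor a relation between exponent and wave number. The quality of LMs has been linked numerically to hyperbolicity \cite{YR2}, and the subject is reviewed in Ref.~\cite{BP}. To our knowledge the evidence for soft-potential fluids has remained numerical.

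There are two obstacles to a proof. A translation modulated with wave number $k$ solves the tangent equation up to an error $O(k)$, but chaos amplifies this error to order one in a time of order $\ln(1/k)$. Moreover, the Hessian of the LJ energy has no definite sign, so the convexity available for hard spheres is absent.

In this paper we treat the tangent equation as a scattering problem in which time is the direction of propagation. Translation invariance makes long waves pass through ballistically, on average over one parameter. This gives three results.
\begin{enumerate}
\item The small LEs lie below a linear dispersion law, up to a logarithm (Theorem~\ref{th:spec}).
\item Both longitudinal and transverse long waves are carried by backward LVs with small local exponents, at arbitrarily late times (Theorem~\ref{th:modes}).
\item With a weak Langevin thermostat, the averaged parameter can be the temperature itself (Theorem~\ref{th:bath}).
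\end{enumerate}
The first two use exact trajectories and the regularized tangent dynamics of Sec.~\ref{sec:tan}. The finite-time part of the third uses no regularization.

Several tools are borrowed. Lemma~\ref{lem:avg} is a form of Kato's smoothness estimate and of spectral averaging \cite{Kato,SW}. The relation between transmission and singular values is standard in mesoscopic transport \cite{Been}, and the use of subharmonicity follows Herman \cite{Herman}. Small noise is known to stabilize LEs and to make singular values nearly multiplicative \cite{LY,FGQ,AFGQ}. We need a symplectic version of this fact with polynomial dependence on the dimension, and prove it in the manner of Ref.~\cite{RV}.

Section~\ref{sec:model} defines the model and gives the basic estimates. Section~\ref{sec:spec} treats the Lyapunov spectrum and Sec.~\ref{sec:space} the spatial structure of the LVs. We discuss the results in Sec.~\ref{sec:disc} and conclude in Sec.~\ref{sec:concl}. Two auxiliary proofs are in the Appendices.

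\section{The model and basic estimates}\label{sec:model}

\subsection{Phase-space dynamics}

We take $N$ particles of unit mass in a periodic cube of side $L$, at any fixed density $\rho=N/L^3$. The potential energy is $U=\sum_{i<j}V(r_{ij})$. The function $V$ is $C^1$ on $(0,\infty)$, has a piecewise continuous second derivative, and vanishes for $r\ge r_c$. For $r<r_c$ it satisfies
\begin{equation}\label{eq:V}
V(r)\ge c\,r^{-12}-C,\qquad |V|+r|V'|+r^2|V''|\le C r^{-12}.
\end{equation}
This includes the LJ potential with the Stoddard-Ford truncation \cite{SF}, which is the one with a continuous force among the two used in Ref.~\cite{RB}. It also includes the Weeks-Chandler-Andersen potential.

Throughout, $N$ is large. The positive constants $c,C$ may change from line to line. They depend only on $V$, on $\rho$, and on a bound $e_0$ for the energy per particle or a compact range of the inverse temperature $\beta>0$. Put $S_i=\sum_{j:\,0<r_{ij}<r_c}r_{ij}^{-12}$. The following lemma is proved in Appendix~\ref{app:static}.

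\begin{lemma}\label{lem:static}
If the energy is at most $e_0N$, then $\sum_i(|\mathbf p_i|^2+S_i)\le CN$. In the canonical ensemble, $\E S_i^p\le C_p$ for every $p\ge1$, and $\E\max_iS_i^{7/6}\le C(\ln N)^{7/6}$.
\end{lemma}

\subsection{Tangent-space dynamics}\label{sec:tan}

Let $n=3N$. We write tangent vectors as $u=(x,y)=(\delta\mathbf r,\delta\mathbf p)$ and put $J(x,y)=(y,-x)$. Vectors and subspaces are complexified when necessary, and $\langle u,u'\rangle=u^*u'$. Let $H(t)$ be the Hessian of $U$ along the trajectory. Define $D(t)$ by
\begin{equation}
\langle x,Dx\rangle=\sum_{i<j}\|\nabla^2V(\mathbf r_{ij})\|\,|x_i-x_j|^2 .
\end{equation}
Then $-D\le H\le D$, so $H=D^{1/2}BD^{1/2}$ with $\|B\|\le1$. Also $\|D\|\le C\max_iS_i^{7/6}$.

For $\mathbf k\in(2\pi/L)\mathbb Z^3$ and a real unit polarization vector $\mathbf e$, the plane wave
\begin{equation}\label{eq:wave}
\xi_i(t)=N^{-1/2}\,\mathbf e\,\exp[i\mathbf k\cdot\mathbf r_i(t)]
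\end{equation}
has unit norm and obeys $|\xi_i-\xi_j|\le N^{-1/2}kr_{ij}$. By Eq.~(\ref{eq:V}) and Lemma~\ref{lem:static}, on every trajectory of energy at most $e_0N$ and at all times,
\begin{equation}\label{eq:cost}
|\dot\xi|^2+\langle\xi,D\xi\rangle\le Ck^2,\qquad \|D\|\le CN^{7/6}.
\end{equation}

The exact tangent equation is $\dot x=y$, $\dot y=-Hx$. We regularize it in two ways, neither of which affects the trajectory. First, the inverse mass and the pair stiffnesses receive a relative error $s$:
\begin{equation}\label{eq:tan}
\dot x=(1+s)y,\qquad \dot y=-(H+sD)x .
\end{equation}
The number $s$ is constant in time, and $\langle\cdot\rangle_s$ denotes the uniform average over $|s|\le\eta$, where $0<\eta\le1/2$. Equation~(\ref{eq:tan}) is still local, Hamiltonian and translation invariant.

Second, at each integer time we apply an independent rotation $u\mapsto Ru$. The matrix $R$ belongs to the group $\mathrm U(n)$ of orthogonal symplectic matrices. Its law is Haar measure conditioned on all eigenphases lying in $[-\varepsilon,\varepsilon]$, where
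\[
0<\varepsilon\le N^{-4}.
\]
Thus $\|R-1\|\le\varepsilon$, and the rotation may be thought of as a round-off error. Our bounds depend on $\varepsilon$ only through $\ln\varepsilon$.

The backward LVs $v_1(t),\dots,v_{2n}(t)$ are obtained by the usual repeated orthonormalization \cite{Ben,SN}. We record them at integer times, just before the rotation, and let $E_m(t)$ be the span of the first $m$. The initial frame is any fixed \emph{paired} frame, meaning that $v_{2n+1-\alpha}=\pm Jv_\alpha$. Equivalently, $E_{2n-m}$ is the symplectic complement of $E_m$ for every $m$. Symplectic maps preserve this property, so the frame stays paired.

Consider a window $[t-\tau,t]$ with integer ends. Let $\Lambda_\alpha$ be the product of the renormalization factors of $v_\alpha$ over it. Conservation of the symplectic form gives $\Lambda_\alpha\Lambda_{2n+1-\alpha}=1$. The \emph{local exponents} are
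\[
\lambda^\tau_\alpha(t)=\tau^{-1}\ln\Lambda_\alpha .
\]
Write the propagator over the window as $MR$, where $R$ is the rotation at time $t-\tau$. Let $\sigma_1\ge\dots\ge\sigma_{2n}$ be the singular values of $M$. Since $M$ is symplectic, $\sigma_\alpha\sigma_{2n+1-\alpha}=1$, and its right and left singular vectors $f_\alpha$ and $f'_\alpha$ can be chosen paired. The $f'_\alpha$ are the \emph{finite-time LVs}.

\begin{lemma}\label{lem:frame}
For each trajectory and each $s$ there is a random number $\delta\in[0,1]$, with
\begin{equation}\label{eq:delta}
\Prob(\delta<d)\le 8\pi n^6\sqrt d/\varepsilon\qquad(0<d\le1),
\end{equation}
such that for all $\alpha$, all $0\le m<2n$ and all $u$,
\begin{equation}\label{eq:frame}
\delta\sigma_\alpha\le\Lambda_\alpha\le\sigma_\alpha/\delta,\qquad
\dist\big(Mu,E_m(t)\big)\le2\sigma_{m+1}|u|/\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_m$ be the span of $f_1,\dots,f_m$, and put $E'_m=RE_m(t-\tau)$. Let $\delta_m$ be the smallest singular value of the orthogonal projection $E'_m\to F_m$, and put $\delta=\min_m\delta_m$. The rotation $R$ is independent of $M$ and of the frame at time $t-\tau$. Appendix~\ref{app:rot} deduces Eq.~(\ref{eq:delta}) from this.

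On $E'_\alpha$ we have $|Mu|\ge\sigma_\alpha\delta|u|$. Since $\Lambda_\alpha$ is the minimum of $|Mu|$ over $u\in Rv_\alpha(t-\tau)+E'_{\alpha-1}$, it is at least $\delta\sigma_\alpha$. Pairing gives the upper bound. Finally, any $u$ can be written as $u'+u''$ with $u'\in E'_m$ and $u''\perp F_m$. Here $|u'|\le|u|/\delta$, so $|u''|\le2|u|/\delta$. Now $Mu'\in E_m(t)$ and $|Mu''|\le\sigma_{m+1}|u''|$.
\end{proof}

\subsection{From trial paths to exact solutions}\label{sec:trial}

Equation~(\ref{eq:tan}) has the form $\dot u=J(A+sP)u$, with $A=H\oplus1$ and $P=D\oplus1\ge0$. The next lemma corrects approximate solutions of such equations. Its bounds contain no exponential factor and do not involve $A$.

\begin{lemma}\label{lem:avg}
Let $A(t)$ and $P(t)\ge0$ be bounded real symmetric matrices on $[t_0,t_1]$. Let finitely many real symplectic jumps be prescribed, and let $\mu>0$. For $g\in L^2$ and $\im z\ge0$, the equation
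\begin{equation}\label{eq:inh}
\dot w=J(A+zP)w+JP^{1/2}g
\end{equation}
has exactly one solution $w=(x,y)$ with these jumps and with
\begin{equation}\label{eq:bc}
y(t_0)=-ix(t_0)/\mu,\qquad y(t_1)=ix(t_1)/\mu .
\end{equation}
The quantity $\Theta(z)=(|x(t_0)|^2+|x(t_1)|^2)/\mu$ satisfies
\begin{equation}\label{eq:avg}
\Theta(i\eta)\le\|g\|^2/\eta,\qquad\langle\Theta(s)\rangle_s\le\pi\|g\|^2/\eta ,
\end{equation}
where $\|g\|^2=\int|g|^2dt$. The same holds, with the $t_0$ term omitted from $\Theta$, if the condition at $t_0$ is instead that $w(t_0)$ lie in a given real Lagrangian subspace.
\end{lemma}

\begin{proof}
The flux $\phi=\im\langle x,y\rangle=\langle w,Jw\rangle/2i$ is unchanged by the jumps and vanishes on Lagrangian subspaces. Between jumps,
\begin{equation}\label{eq:flux}
\dot\phi=-\im z\,\langle w,Pw\rangle+\im\langle g,P^{1/2}w\rangle .
\end{equation}
For either boundary condition, $\phi(t_1)-\phi(t_0)=\Theta$. Therefore $F(z)=\int\langle g,P^{1/2}w\rangle dt$ obeys
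\begin{equation}\label{eq:imF}
\im F(z)=\Theta(z)+\im z\,\|P^{1/2}w\|^2 .
\end{equation}
If $g=0$ this forces $w(t_1)=0$ and hence $w=0$. The boundary problem is a square linear system for $w(t_0)$ whose coefficients are entire in $z$. It is thus uniquely solvable, and $F$ is holomorphic on the closed upper half plane.

Since $|F|\le\|g\|\,\|P^{1/2}w\|$, Eq.~(\ref{eq:imF}) gives $\|P^{1/2}w\|\le\|g\|/\eta$ at $z=i\eta$. Hence $\Theta(i\eta)\le\im F(i\eta)\le\|g\|^2/\eta$. The function $\im F$ is harmonic and nonnegative, and it equals $\Theta$ on the real axis. So
\[
\int\Theta(s)\,\frac{\eta\,ds}{\pi(s^2+\eta^2)}\le\im F(i\eta).
\]
On $[-\eta,\eta]$ the uniform density is at most $\pi$ times this Poisson kernel.
\end{proof}

A \emph{trial path} is a path $\zeta$ that obeys the jumps and solves Eq.~(\ref{eq:inh}) for some $g$. Then $u=\zeta-w$ is an exact solution of the homogeneous equation. Below, $g$ will be a polynomial of degree at most two in $z$. Applying the lemma to each coefficient, and using Cauchy's estimate, gives
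\begin{equation}\label{eq:poly}
\langle\Theta\rangle_s\le C\eta^{-1}\max_{|z|\le1}\|g\|^2 .
\end{equation}

For Eq.~(\ref{eq:tan}), a path $\zeta=(X,Y)$ with $Y$ piecewise constant has
\begin{equation}\label{eq:g}
g=\big(-(B+z)D^{1/2}X,\ \dot X-(1+z)Y\big).
\end{equation}
We shall write down such paths without the rotations. To restore the jump conditions, add a piecewise constant vector that vanishes at whichever end we choose. Its norm grows by at most $\varepsilon\sup|\zeta|$ at each rotation. Our paths are nonzero only for a time $O(L)$. By Eqs.~(\ref{eq:cost}) and (\ref{eq:g}), the added vector therefore changes both $\zeta$ and $g$ pointwise by $O(N^{-3}\sup|\zeta|)$. In each application this is smaller than the error terms displayed.

\section{Lyapunov spectrum}\label{sec:spec}

Draw the trajectory from any invariant probability measure with energy at most $e_0N$, for instance the microcanonical one. The LEs are $\lambda_\alpha=\lim_{\tau\to\infty}\tau^{-1}\E\ln\sigma_\alpha$. The limits exist by subadditivity. For a nonergodic measure they are averages over the ergodic components.

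\begin{theorem}\label{th:spec}
For $1\le j\le c\,\eta^{3/2}N$,
\begin{equation}\label{eq:spec}
0\le\langle\lambda_{3N+1-j}\rangle_s\le\frac{C}{\sqrt\eta}\left(\frac jN\right)^{1/3}\ln\frac N\varepsilon .
\end{equation}
\end{theorem}

The $j$th nonzero wave number of the box is of order $(j/N)^{1/3}$, so Eq.~(\ref{eq:spec}) is a dispersion inequality. For fixed $j$ and $\eta$, and $\varepsilon=N^{-4}$, it gives exponents $O(L^{-1}\ln L)$.

We first show that enough plane waves are linearly independent, however the particles are arranged.

\begin{lemma}\label{lem:family}
Let $j\le cN$ and $\kappa=C(j/N)^{1/3}$. For each trajectory and each window $[0,\tau]$ there is a $2j$-dimensional space of linear combinations $\xi(t)$ of plane waves on which $\xi\mapsto\xi(0)$ is injective and
\begin{equation}\label{eq:family}
\frac1\tau\int_0^\tau\big(|\dot\xi|^2+\langle\xi,D\xi\rangle\big)dt\le\kappa^2|\xi(0)|^2 .
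\end{equation}
\end{lemma}

\begin{proof}
Fix $\mathbf e$ and an integer $q\le L$. Take the $q^3$ waves with $\mathbf k\in(2\pi/L)\{0,\dots,q-1\}^3$. Their Gram matrix $G$ at time $0$ has $\tr G=q^3$. Summing geometric series gives
\[
\tr G^2=\frac1{N^2}\sum_{i,i'}\Big|\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf r_{ii'}}\Big|^2
\le\frac{q^6}{N^2}\sum_{i,i'}\prod_{a=1}^3\min\Big\{1,\frac{\ell^2}{4(r_{ii'}^a)^2}\Big\},
\]
where $\ell=L/q$ and the $r^a_{ii'}$ are minimum-image coordinates.

Divide the box into cubes of side $\ell$, with occupation numbers $N_b$. The kernel above is summable over the relative position of two cubes, so the last double sum is at most $C\sum_bN_b^2$. Split each cube into at most $C\ell^3$ cells of diameter less than $r_c$. By Lemma~\ref{lem:static}, at most $CN$ pairs of particles are closer than $r_c$. The Cauchy-Schwarz inequality then gives $\sum_bN_b^2\le C\ell^3N$, whence $\tr G^2\le Cq^3$.

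The eigenvalues of $G$ that are at least $1/2$ have sum at least $q^3/2$. By Cauchy-Schwarz there are at least $c_1q^3$ of them, for some constant $c_1>0$. The left side of Eq.~(\ref{eq:family}) is a nonnegative quadratic form in the coefficients, with trace at most $Cq^3(q/L)^2$ by Eq.~(\ref{eq:cost}). At most $c_1q^3/2$ of its eigenvalues exceed $(2C/c_1)(q/L)^2$. The spectral subspace of the remaining ones meets the subspace where $G\ge1/2$ in dimension at least $c_1q^3/2$. Now take $q=\lceil(4j/c_1)^{1/3}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:spec}]
Put $\tau=\lfloor c_2\sqrt\eta/\kappa\rfloor$, where $c_2$ is a small constant. The restriction on $j$ ensures that $\tau\ge1$. Until the last step, fix the trajectory and the rotations in $(0,\tau)$.

\emph{Transmission matrix.} Define the amplitudes $a_\pm=(\tau^{-1/2}x\mp i\tau^{1/2}y)/2$. Then $\phi=|a_+|^2-|a_-|^2$, and Eq.~(\ref{eq:bc}) with $\mu=\tau$ reads $a_+(0)=a_-(\tau)=0$. By the uniqueness in Lemma~\ref{lem:avg}, for $\im z\ge0$ there is one solution of $\dot u=J(A+zP)u$ with prescribed $a_+(0)$ and with $a_-(\tau)=0$. Write $a_+(\tau)=\mathcal T(z)a_+(0)$. The matrix $\mathcal T$ is holomorphic, and $\|\mathcal T\|\le1$ by Eq.~(\ref{eq:flux}).

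For real $z=s$, let $e^{\pm\theta_i}$, with $0\le\theta_1\le\dots\le\theta_n$, be the singular values of $M$ in the coordinates $(\tau^{-1/2}x,\tau^{1/2}y)$. Up to unitary maps of $a_+$ and of $a_-$, the propagator acts in channel $i$ as $a_\pm\mapsto a_\pm\cosh\theta_i+a_\mp\sinh\theta_i$. So the singular values of $\mathcal T(s)$ are $1/\cosh\theta_i$. Undoing the change of coordinates gives
\begin{equation}\label{eq:theta}
\sigma_{n+1-j}\le\tau e^{\theta_j}.
\end{equation}

\emph{Long waves are transmitted at $z=i\eta$.} Take $\xi$ from Lemma~\ref{lem:family} with $|\xi(0)|=1$. It varies by at most $\kappa\tau$ over the window. Use the trial path
\[
X=\sqrt\tau\,\big[1+i(1+z)(t/\tau-1)\big]\xi(t),\qquad Y=i\,\xi(\tau)/\sqrt\tau .
\]
Equations~(\ref{eq:g}) and (\ref{eq:family}) give $\|g\|\le C\kappa\tau$. The amplitudes of this path are
\[
a_-(\tau)=0,\qquad a_+(\tau)=\xi(\tau),\qquad a_+(0)=\Big(1+\frac{\eta-i}2\Big)\xi(0)+O(\kappa\tau).
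\]
Subtracting $w$ leaves $a_+(0)$ and $a_-(\tau)$ unchanged. By Eq.~(\ref{eq:avg}) it changes $a_+(\tau)$ by at most $C\kappa\tau/\sqrt\eta\le Cc_2$. Since $|1+(\eta-i)/2|<3/2$, for small $c_2$ we obtain
\[
|\mathcal T(i\eta)\xi(0)|\ge1/2 .
\]

\emph{Return to the real axis.} Let $W$ and $W'$ be isometries of $\mathbb C^{2j}$ onto the space of the vectors $\xi(0)$ and onto its image under $\mathcal T(i\eta)$. The function $h(z)=\det[W'^*\mathcal T(z)W]$ is holomorphic, with $|h|\le1$ and $|h(i\eta)|\ge2^{-2j}$. The Poisson integral of $-\ln|h|\ge0$ is at most $-\ln|h(i\eta)|$. Thus $\langle-\ln|h|\rangle_s\le2\pi j\ln2$. For real $s$,
\[
-\ln|h(s)|\ge\sum_{i\le2j}\ln\cosh\theta_i\ge j(\theta_j-\ln2).
\]
Hence $\langle\theta_j\rangle_s\le(2\pi+1)\ln2$.

\emph{Infinite times.} Equation~(\ref{eq:delta}) gives $\E\ln(1/\delta)\le C\ln(N/\varepsilon)$. Applying Lemma~\ref{lem:frame} to one long window shows that $\lambda_\alpha$ is also the growth rate of $\E\ln\Lambda_\alpha$. The factors $\Lambda_\alpha$ multiply over consecutive windows of length $\tau$, and $M$ has the same law in each. Therefore
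\[
\tau\lambda_\alpha\le\E\ln\sigma_\alpha+C\ln(N/\varepsilon).
\]
Put $\alpha=n+1-j$, use Eq.~(\ref{eq:theta}), and average over $s$. The lower bound in Eq.~(\ref{eq:spec}) follows from pairing.
\end{proof}

\section{Spatial structure of tangent-space perturbations}\label{sec:space}

\subsection{Spatial Lyapunov vector density}

Let $\delta\mathbf r_i^{(\alpha)}$ be the position components of the unit vector $v_\alpha(t)$. From now on $\xi$ is the plane wave (\ref{eq:wave}) with $\mathbf k\ne0$. The static LV correlation function of Refs.~\cite{RY,RB}, projected on $\mathbf e$, is
\begin{equation}
C^{(\alpha)}_{\mathbf e}(\mathbf k,t)=\Big|\sum_i\mathbf e\cdot\delta\mathbf r_i^{(\alpha)}e^{-i\mathbf k\cdot\mathbf r_i}\Big|^2=N\,\big|\langle v_\alpha,(\xi,0)\rangle\big|^2 .
\end{equation}
The longitudinal function $C_L^{(\alpha)}$ corresponds to $\mathbf e\parallel\mathbf k$. The transverse function $C_T^{(\alpha)}$ is the mean over two orthogonal polarizations $\mathbf e\perp\mathbf k$. Because the frame is orthonormal,
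\begin{equation}\label{eq:sum}
\sum_{\alpha=1}^{6N}C^{(\alpha)}_{\mathbf e}(\mathbf k,t)=N .
\end{equation}
We ask which LVs carry this fixed total.

For a unit vector $b$ at the end of the window, and $0<\nu\le1$, define
\begin{equation}
\Psi_\nu(b)=\min\Big\{1,\ \inf_u\big(|Mu-b|^2+\nu^2|u|^2\big)\Big\},\qquad\Psi=\Psi_{1/N}.
\end{equation}
This is small if an initial vector of moderate size evolves nearly into $b$. The projection of $b$ on the $f'_\alpha$ with $\sigma_\alpha<\nu$ has norm at most $|Mu-b|+\nu|u|$. Together with pairing, this gives
\begin{equation}\label{eq:svd}
\sum_{\sigma_\alpha\notin[\nu,1/\nu]}|\langle f'_\alpha,b\rangle|^2\le2\Psi_\nu(b)+2\Psi_\nu(Jb).
\end{equation}

The backward LVs obey a similar bound. Put
\begin{equation}
\lambda_*=\frac{30}{\tau}\ln\frac N\varepsilon .
\end{equation}
Outside an event of probability at most $1/N$, we claim that $\lambda^\tau_\alpha\ge-\lambda_*$ for all $\alpha\le n$, and that
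\begin{equation}\label{eq:gs}
\sum_{\lambda^\tau_\alpha<-\lambda_*}|\langle v_\alpha,b\rangle|^2\le2\Psi(b),\qquad
\sum_{\lambda^\tau_\alpha>\lambda_*}|\langle v_\alpha,b\rangle|^2\le2\Psi(Jb).
\end{equation}
Indeed, by Eq.~(\ref{eq:delta}) we may assume $\delta\ge[\varepsilon/(8\pi n^7)]^2$. Then $2e^{-\lambda_*\tau}\delta^{-2}\le1/N$. For $\alpha\le n$ we have $\Lambda_\alpha\ge\delta\ge e^{-\lambda_*\tau}$. Let $m+1$ be the first index, if any, with $\lambda^\tau_{m+1}<-\lambda_*$. The first sum is at most $\dist(b,E_m(t))^2$. By Eq.~(\ref{eq:frame}), this distance is at most $|Mu-b|+|u|/N$ for every $u$. The second inequality follows by pairing.

\subsection{Power spectra of the isolated fluid}

Let $\mathcal S(t)=\{\alpha\le3N:\ |\lambda^\tau_\alpha(t)|\le\lambda_*\}$. These are the slow vectors in the half of the frame that is computed in simulations.

\begin{theorem}\label{th:modes}
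For every trajectory of energy at most $e_0N$, every $\mathbf k\ne0$ and $\mathbf e$, and all integers $\tau\ge1$ and $t\ge\tau+1/k$,
\begin{equation}\label{eq:modes}
\Big\langle\E\,\frac1N\sum_{\alpha\in\mathcal S(t)}C^{(\alpha)}_{\mathbf e}(\mathbf k,t)\Big\rangle_s\ge1-C\,\frac{k+k^2\tau^3}{\eta},
\end{equation}
where $\E$ averages over the rotations. In particular the bound holds for both $C_L^{(\alpha)}$ and $C_T^{(\alpha)}$, and it survives averaging over $t$.
\end{theorem}

For example, take $k=2\pi/L$, $\tau=\lfloor L^{1/2}\rfloor$, $\eta=L^{-1/4}$ and $\varepsilon=N^{-4}$. Both regularizations then tend to zero. All but a fraction $O(L^{-1/4})$ of the total (\ref{eq:sum}) lies on vectors with local exponents $O(L^{-1/2}\ln L)$.

\begin{proof}
We may assume $k\le1$ and $k^2\tau^3\le1$, since otherwise the bound is trivial. We estimate the weight on $\alpha>n$ and the weight on $\lambda^\tau_\alpha>\lambda_*$.

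The first is $\dist((\xi(t),0),E_n(t))^2$. Let $\chi(t')$ vanish up to time $t-1/k$ and then rise linearly to $1$ at time $t$. By Eqs.~(\ref{eq:cost}) and (\ref{eq:g}), the trial path $\zeta=(\chi\xi,0)$ has $\|g\|^2\le Ck$. Apply Lemma~\ref{lem:avg} on the whole run $[0,t]$, with $\mu=1$ and $w(0)\in E_n(0)$. The exact solution $\zeta-w$ starts in $E_n(0)$, so it ends in $E_n(t)$. By Eq.~(\ref{eq:poly}), the average of the squared distance is at most $Ck/\eta$.

For the second weight, Eq.~(\ref{eq:gs}) requires a bound on $\Psi((0,\xi(t)))$. On $[t-\tau,t]$ use the modulated Galilean boost
\[
X(t')=(1+z)(t'-t)\,\xi(t'),\qquad Y=\xi(t).
\]
It ends at $(0,\xi(t))$ and starts with norm at most $C\tau$. Since $|\xi(t')-\xi(t)|\le Ck\tau$, Eqs.~(\ref{eq:cost}) and (\ref{eq:g}) give $\|g\|^2\le Ck^2\tau^3$. Use Eq.~(\ref{eq:bc}) with $\mu=1$, so that $|w|^2\le2\Theta$ at both ends. In the definition of $\Psi$, take for $u$ the initial value of $\zeta-w$. Then
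\[
\langle\Psi((0,\xi(t)))\rangle_s\le Ck^2\tau^3/\eta+C\tau^2/N^2 .
\]
The last term and the exceptional probability $1/N$ are absorbed into the first term, because $k\ge2\pi/L$. Equation~(\ref{eq:sum}) completes the proof.
\end{proof}

\subsection{Power spectra of a weakly thermostatted fluid}

We now remove the parameter $s$. Couple the fluid to a Langevin thermostat with friction $\gamma$. Choose the unit of time so that the thermal velocity is $1$, which makes the particle mass $1/\beta$:
\begin{equation}\label{eq:lang}
d\dot{\mathbf r}_i=-(\beta\nabla_iU+\gamma\dot{\mathbf r}_i)\,dt+\sqrt{2\gamma}\,d\mathbf W_i .
\end{equation}
Let $\E_\beta$ denote the expectation for the stationary process, started from the canonical ensemble. The exact linearization at fixed noise is
\begin{equation}\label{eq:langtan}
\dot x=\beta y,\qquad\dot y=-Hx-\gamma y .
\end{equation}
The vector $e^{\gamma t/2}u$ obeys $\dot u=J(A+\beta P)u$ with
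\[
A=\begin{pmatrix}H&\gamma/2\\ \gamma/2&0\end{pmatrix},\qquad P=0\oplus1 .
\]
We let $M$, $\sigma_\alpha$ and $\lambda^\tau_\alpha$ refer to this symplectic evolution. This shifts all exponents by $\gamma/2$ and leaves the LVs unchanged.

\begin{theorem}\label{th:bath}
Let $0<\beta_1<\beta_2$, let $\tau\ge1$ be an integer, and let $0<\gamma\le1/\tau$. Put $\Delta=(k^4N\tau^{11}/\gamma)^{1/4}$. For every $\mathbf k\ne0$ and $\mathbf e$ the following hold.

(a) For the exact tangent dynamics (\ref{eq:langtan}) on $[0,\tau]$, without rotations,
\[
\int_{\beta_1}^{\beta_2}\E_\beta\sum_{|\ln\sigma_\alpha|>\ln N}\big|\langle f'_\alpha,(\xi(\tau),0)\rangle\big|^2\,d\beta\le C\Delta .
\]

(b) If the rotations are included, then at every integer time $t\ge\tau$,
\[
\int_{\beta_1}^{\beta_2}\E_\beta\,\frac1N\sum_{|\lambda^\tau_\alpha(t)|>\lambda_*}C^{(\alpha)}_{\mathbf e}(\mathbf k,t)\,d\beta\le C\Delta .
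\]
\end{theorem}

For $k=2\pi/L$ we have $k^4N=O(1/L)$, because the dimension is less than four. Take for instance $\gamma=L^{-1/2}$ and $\tau=\lfloor L^{1/44}\rfloor$, so that $\Delta=O(L^{-1/16})$. By Markov's inequality, outside a set of temperatures of vanishing measure, waves of either polarization lie asymptotically on finite-time LVs with exponents $O(L^{-1/44}\ln L)$.

\begin{proof}
We may assume $\Delta\le1$, so that $\tau\le CL^{1/11}$. Terms $O(1/N)$ are negligible, since $\Delta\ge cN^{-1/12}$. By stationarity, take the window to be $[0,\tau]$, and put
\[
\Phi(\beta)=\Psi((\xi(\tau),0))+\Psi((0,\xi(\tau)))\in[0,2].
\]
This is a function of the path in the window, of the rotations in it, and of the value of $\beta$ used in Eq.~(\ref{eq:langtan}). By Eqs.~(\ref{eq:svd}) and (\ref{eq:gs}), it suffices to prove $\int\E_\beta\Phi(\beta)\,d\beta\le C\Delta$. Divide $[\beta_1,\beta_2]$ into intervals $I$ of length $2\eta$, with centers $\beta_I$.

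\emph{Averaging on a fixed path.} Put
\begin{equation}\label{eq:Omega}
\Omega^2=\frac1\tau\int_0^\tau\big(|\dot\xi|^2+|H\xi|^2\big)dt .
\end{equation}
Since $|(H\xi)_i|\le CkN^{-1/2}S_i^{13/12}$, Lemma~\ref{lem:static} gives $\E_\beta\Omega^2\le Ck^2$. For $(a,b)=(1,0)$ or $(0,1)$, define
\begin{gather*}
\chi(t)=a-b\beta\int_t^\tau e^{\gamma(\tau-t')}dt',\qquad X=\chi\xi,\\
Y(t)=b\,e^{\gamma(\tau-t)}\xi(\tau)+\int_t^\tau e^{\gamma(t'-t)}H(t')X(t')\,dt' .
\end{gather*}
The path $\zeta=(X,Y)$ ends at $(a\xi(\tau),b\xi(\tau))$ and solves the second equation in (\ref{eq:langtan}) exactly. Its error therefore has the form required in Eq.~(\ref{eq:inh}), with $g=e^{\gamma t/2}(0,\dot X-\beta Y)$, where
\[
\dot X-\beta Y=\chi\dot\xi+b\beta e^{\gamma(\tau-t)}[\xi(t)-\xi(\tau)]-\beta\int_t^\tau e^{\gamma(t'-t)}HX\,dt' .
\]
We have $|\chi|\le C\tau$. Uniformly for complex $\beta$ with $|\beta-\beta_I|\le1$, it follows that
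\begin{equation}\label{eq:langcost}
\sup|\zeta|\le C(\tau+\tau^2\Omega),\qquad\|g\|^2\le C\tau^5(\Omega^2+k^2).
\end{equation}

In case (b), construct the path backward from $\tau$. At each rotation replace $\zeta$ by $R^{-1}\zeta$. Between rotations keep $X-\chi\xi$ constant and let $Y$ solve its equation exactly. The new path differs from the old one by at most $C\varepsilon\tau(1+\int\|H\|dt)$ times its own supremum. By Lemma~\ref{lem:static}, $\int\|H\|dt\le N^2$ except with probability $O(1/N)$. In that case the factor is $O(1/N)$, and Eq.~(\ref{eq:langcost}) still holds. In both cases $g$ has degree at most two in $\beta$.

Use Eq.~(\ref{eq:poly}) with $z=\beta-\beta_I$ and $\mu=1$, as in the last step of Theorem~\ref{th:modes}. This gives
\begin{equation}\label{eq:fixedlaw}
\frac1{2\eta}\int_I\E_{\beta_I}\Phi(\beta)\,d\beta\le Ck^2\tau^5/\eta+C/N .
\end{equation}

\emph{Changing the law of the path.} It remains to replace $\E_{\beta_I}$ by $\E_\beta$. Let $d_I$ be the decrease of the monotone function $\E_\beta U$ across $I$. By Lemma~\ref{lem:static}, $\sum_Id_I\le CN$. The two relative entropies between the canonical measures at $\beta\in I$ and at $\beta_I$ have sum
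\[
(\beta-\beta_I)(\E_{\beta_I}U-\E_\beta U)\le\eta d_I .
\]
The noise amplitude in Eq.~(\ref{eq:lang}) does not depend on $\beta$. By Girsanov's theorem, the relative entropy of the two path laws on the window is at most
\[
\eta d_I+\frac{\eta^2\tau}{4\gamma}\,\E_\beta|\nabla U|^2\le\eta d_I+C\eta^2N\tau/\gamma .
\]
Here we used $|\nabla_iU|\le CS_i^{13/12}$. The mean of $d_I$ over the intervals is at most $C\eta N$. By the inequalities of Pinsker and Jensen, the mean total variation distance between the path laws is at most $C\eta(N\tau/\gamma)^{1/2}$. Since $\Phi$ is bounded, Eq.~(\ref{eq:fixedlaw}) yields
\[
\int_{\beta_1}^{\beta_2}\E_\beta\Phi(\beta)\,d\beta\le C\Big[\frac{k^2\tau^5}\eta+\eta\Big(\frac{N\tau}\gamma\Big)^{1/2}+\frac1N\Big].
\]
Choose $\eta$ within a factor of two of $\Delta(\gamma/N\tau)^{1/2}$. The first two terms are then of order $\Delta$.
\end{proof}

\subsection{The isolated fluid without regularization}

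With no thermostat and $s=\varepsilon=0$, a direct estimate still gives both types of modes, but only over a much shorter window.

\begin{proposition}\label{prop:exact}
Let the isolated fluid start from the canonical ensemble at any temperature. Take $k=2\pi/L$, any $\mathbf e$, and $\tau=\lfloor(\ln N)^{1/4}\rfloor$. For the exact tangent dynamics, the mean weight of $(\xi(\tau),0)$ on the finite-time LVs with $\tau^{-1}|\ln\sigma_\alpha|>2\tau^{-1}\ln\tau$ tends to zero as $N\to\infty$.
\end{proposition}

\begin{proof}
Put $\omega=(\ln N)^{2/3}$. By Lemma~\ref{lem:static}, $\int_0^\tau\|H\|dt\le\tau\omega^2$ with probability tending to one. The norm of $(\omega x,y)$ grows at a rate at most $\omega+\|H\|/\omega$. On this event, every propagator within the window therefore has norm at most $\omega e^{2\omega\tau}=N^{o(1)}$.

For $(a,b)=(1,0)$ or $(0,1)$, take $\zeta=([a+b(t-\tau)]\xi(t),\,b\xi(\tau))$. Its error in the tangent equation has time integral at most $C\tau^2\Omega$, with $\Omega$ as in Eq.~(\ref{eq:Omega}). Duhamel's formula gives $|M\zeta(0)-\zeta(\tau)|\le N^{o(1)}\Omega$. Moreover $\E\Omega^2\le Ck^2$ and $|\zeta(0)|\le2\tau$. Apply Eq.~(\ref{eq:svd}) with $\nu=\tau^{-2}$.
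\end{proof}

\section{Discussion}\label{sec:disc}

The polarization plays no role in any of our estimates. In the settings treated here, transverse modes therefore exist on the same footing as longitudinal ones, at every density. The constants are not small, so the theorems say nothing quantitative about $N=108$, and they do not conflict with the weak transverse signal of Ref.~\cite{RB}.

The modes obtained here belong to a band of LVs. We do not claim that a single LV is a plane wave, and a wave may be shared among many vectors, as the simulations indicate. If the band $\mathcal S$ contains a fraction $p$ of the $6N$ vectors and carries nearly all the weight, the mean correlation function on it exceeds the equipartition value $1/6$ by a factor close to $1/p$. We have not proved that $p$ is small, which would require lower bounds on the exponents. Theorem~\ref{th:spec} shows that a dispersion inequality survives such mixing. Its power $1/3$ is that of the linear law observed for hard spheres. It is attained by Eq.~(\ref{eq:tan}) with $H=-D$ on a static cubic lattice.

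Three limitations should be kept in mind. First, Theorems~\ref{th:spec} and \ref{th:modes} control most values of $s$ and give no information at the single value $s=0$. Likewise, Theorem~\ref{th:bath} controls most temperatures. Second, the long-time statements need $\varepsilon>0$. One cannot simply let $\varepsilon\to0$, since LEs can be discontinuous \cite{Bochi} and our bounds diverge logarithmically. Third, the band $\mathcal S$ is defined by local exponents. Their mean over long times is $\lambda_\alpha$, but we have not bounded their fluctuations.

\section{Conclusion}\label{sec:concl}

We have proved that translation invariance produces both longitudinal and transverse Lyapunov modes in the three-dimensional LJ fluid, without any hyperbolicity assumption. For the regularized tangent dynamics the result holds at all late times, and the small exponents obey a linear dispersion bound up to a logarithm. For the exact tangent dynamics it holds over times that grow as a power of $N$ with a weak thermostat, at most temperatures, and as a power of $\ln N$ without one. Removing the regularization at infinite times and finding matching lower bounds remain open problems.

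\appendix

\section{Static estimates}\label{app:static}

We prove Lemma~\ref{lem:static} by a superstability argument in the spirit of Ref.~\cite{Ruelle}. Let $W_i=\sum_{j\ne i}V(r_{ij})$, and let $b_i$ be the number of other particles within distance $r_c$ of particle $i$. By Eq.~(\ref{eq:V}),
\begin{equation}\label{eq:A1}
cS_i\le W_i+Cb_i .
\end{equation}
Divide the box into cells of small side $\ell$, with occupation numbers $N_a$. A particle in cell $a$ has $S_i\ge(N_a-1)(\sqrt3\,\ell)^{-12}$. Each cell is within distance $r_c$ of at most $K=C\ell^{-3}$ cells. For $p\ge1$, H\"older's inequality gives
\[
\sum_ib_i^p\le K^{p+1}\sum_aN_a^{p+1}\le K^{p+1}\Big[N+2^p(\sqrt3\,\ell)^{12p}\sum_iS_i^p\Big].
\]
Similarly, $\max_ib_i\le K[1+(\sqrt3\,\ell)^{12}\max_iS_i]$. The coefficients of the $S$ terms are $O(\ell^{9p-3})$ and $O(\ell^9)$. For small fixed $\ell$ they can be absorbed into the left side of Eq.~(\ref{eq:A1}). Writing $W^+=\max(W,0)$, we obtain
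\begin{gather*}
U\ge c\sum_iS_i-CN,\qquad
\sum_iS_i^p\le C_p\Big[N+\sum_i(W_i^+)^p\Big],\\
\max_iS_i\le C\big(1+\max_iW_i^+\big).
\end{gather*}
The first inequality proves the first claim of the lemma.

In the canonical ensemble, condition on all positions except $\mathbf r_1$. Define $r_0$ by $4\pi\rho r_0^3/3=1/2$. The points at distance at least $r_0$ from all other particles fill a volume of at least $L^3/2$, and the integral of $W_1^+$ over them is at most $CN$. By Jensen's inequality, $\int e^{-\beta W_1}d\mathbf r_1\ge cL^3$. Hence $\Prob(W_1>w)\le Ce^{-\beta w}$. This tail bound and a union bound over the particles give the remaining claims.

\section{Small random rotations}\label{app:rot}

We prove Eq.~(\ref{eq:delta}). Fix two paired frames $(f_a)$ and $(v_a)$. Then $\delta_m$ is the smallest singular value of the leading $m\times m$ block of the orthogonal matrix $\langle f_a,Rv_b\rangle$. Complementary diagonal blocks of an orthogonal matrix have the same smallest singular value. Since $R$ commutes with $J$, pairing gives $\delta_{2n-m}=\delta_m$. Also $\delta_{2n}=1$. It therefore suffices to treat $m\le n$.

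\emph{Averaging along circles.} Let $\mathcal B_\varepsilon\subset\mathrm U(n)$ be the support of $R$. Weyl's integration formula, with $|\sin a\theta|\le a|\sin\theta|$ for $a\ge1$ and $|\theta|\le\pi/2$, shows that $\mathrm{vol}\,\mathcal B_{a\varepsilon}\le a^{n^2}\mathrm{vol}\,\mathcal B_\varepsilon$. For $h=\varepsilon/n^2$ this gives $\mathrm{vol}\,\mathcal B_{\varepsilon+h}\le e\,\mathrm{vol}\,\mathcal B_\varepsilon$.

Let $K_\theta$ be a $2\pi$-periodic one-parameter subgroup whose eigenphases are at most $|\theta|$ in modulus. The largest modulus of an eigenphase of a rotation is the largest angle through which it moves a vector. Hence $\mathcal B_\varepsilon K_\theta\subset\mathcal B_{\varepsilon+h}$ for $|\theta|\le h$. Suppose that a set $\mathcal A$ meets every circle $\theta\mapsto RK_\theta$ in measure at most $\ell$. By invariance of Haar measure,
\[
2h\,\mathrm{vol}(\mathcal A\cap\mathcal B_\varepsilon)
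=\int_{\mathcal B_{\varepsilon+h}}\int_{-h}^h\mathbf 1_{\mathcal A\cap\mathcal B_\varepsilon}(RK_\theta)\,d\theta\,dR
\le\ell\,\mathrm{vol}\,\mathcal B_{\varepsilon+h}.
\]
Therefore
\begin{equation}\label{eq:circle}
\Prob(\mathcal A)\le2n^2\ell/\varepsilon .
\end{equation}
We shall use that $\{\theta:|\cos(\theta+\psi)|<d\}$ has measure at most $2\pi d$ in one period.

\emph{The case $m=n$.} Identify $\mathbb R^{2n}$ with $\mathbb C^n$. The block is then $\operatorname{Re}Q$, where $Q_{ab}=f_a^*Rv_b$ is unitary. Take $K_\theta=e^{i\theta}$. We have
\[
2\operatorname{Re}(e^{i\theta}Q)=e^{-i\theta}\overline Q\,(1+e^{2i\theta}Q^{\mathrm T}Q).
\]
So the singular values along the circle are $|\cos(\theta+\psi_a)|$, where the $e^{2i\psi_a}$ are the eigenvalues of the unitary matrix $Q^{\mathrm T}Q$. Equation~(\ref{eq:circle}) gives
\[
\Prob(\delta_n<\sqrt d)\le4\pi n^3\sqrt d/\varepsilon .
\]

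\emph{The case $m<n$.} For $b\le m$, choose a real unit vector $u_b\in F_m$ orthogonal to all $Rv_a$ with $a\le m$ and $a\ne b$, as a measurable function of these vectors. The smallest singular value of an $m\times m$ matrix is at least $m^{-1/2}$ times the least distance from a column to the span of the others. Thus $\delta_m<d$ implies $|\langle u_b,Rv_b\rangle|<\sqrt n\,d$ for some $b$.

If also $\delta_n\ge\sqrt d$, then $\sum_{a\le n}\langle u_b,Rv_a\rangle^2\ge d$. Hence there is an index $l$, with $m<l\le n$, such that
\begin{equation}\label{eq:event}
|\langle u_b,Rv_b\rangle|<\sqrt n\,d,\qquad
Z^2\equiv\langle u_b,Rv_b\rangle^2+\langle u_b,Rv_l\rangle^2\ge d/n .
\end{equation}
Let $K_\theta$ rotate the planes $(v_b,v_l)$ and $(Jv_b,Jv_l)$ through the angle $\theta$. Along $RK_\theta$ both $u_b$ and $Z$ are constant, while $\langle u_b,RK_\theta v_b\rangle=Z\cos(\theta+\psi)$. The event (\ref{eq:event}) therefore meets each circle in measure at most $2\pi n\sqrt d$. By Eq.~(\ref{eq:circle}) its probability is at most $4\pi n^3\sqrt d/\varepsilon$. There are at most $n^3$ triples $(m,b,l)$. Adding their probabilities to that of $\delta_n<\sqrt d$ proves Eq.~(\ref{eq:delta}).

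\end{document}
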